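\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A Short Proof of Heavy-Tailed Dictionary-Sparse Recovery]
{A Short Proof of Dictionary-Sparse Recovery\\ From Heavy-Tailed Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdalla and K\"ummerle proved that $\ell_1$-synthesis recovers dictionary-sparse
signals from few random measurements, assuming only a small-ball condition and
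logarithmically many moments. Their proof combines the small-ball method, a convex
hull lemma, a bound on order statistics and Lata{\l}a's moment theorem.

We give a short proof in which the only probabilistic theorem quoted is the bounded
differences inequality. Its key step is a two-point comparison that takes the place
of both symmetrization and contraction. The proof gives the full theorem with
explicit constants. For moments growing like $r^\alpha$ with $\alpha>1$, it also
replaces the term $\log^{2\alpha-1}(\e n/s)$ in the number of measurements by
$\sqrt{s}\,\log^{\alpha}(\e n/s)$, which makes the overall requirement weaker.
\end{abstract}

\maketitle

\section{Introduction}

Compressed sensing asks for the reconstruction of a signal $z_0\in\R^d$ from data
$y=\Phi z_0+e$, where $\Phi\in\R^{m\times d}$ has few rows and $\|e\|_2\le\eta$. If
$z_0$ has $s$ non-zero entries and $\Phi$ is Gaussian, $\ell_1$-minimization succeeds
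with $m$ of order $s\log(\e d/s)$ \cite{FR13}. Much heavier tails are also admissible
\cite{LM17,DLR18}.

\subsection{Recovery of Dictionary-Sparse Signals}
Often the sparse object is a coefficient vector $x_0\in\R^n$ with $z_0=Dx_0$, for a
\emph{dictionary} $D\in\R^{d\times n}$. The \emph{$\ell_1$-synthesis method}
\cite{RSV08} then computes
\begin{equation}\label{eq:synthesis}
\hat x\in\operatorname*{arg\,min}\big\{\|x\|_1:\ \|\Phi Dx-y\|_2\le\eta\big\},
\qquad \hat z=D\hat x .
\end{equation}
It is stable and robust whenever $\Phi D$ has the robust null space property.
Casazza, Chen and Lynch \cite{CCL20} showed that $\Phi D$ inherits this property from
$D$ when $\Phi$ has sub-Gaussian rows. The main theorem of Abdalla and K\"ummerle
\cite[Theorem~1]{AK22} extends this to heavy-tailed rows. Its proof has four
ingredients:
\begin{enumerate}
\item[(a)] the small-ball inequality \cite{KM15,Men15,Tro15}, which in turn rests on
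bounded differences, symmetrization with a ghost sample, and the contraction principle;
\item[(b)] an inclusion of the relevant set in a multiple of the convex hull of the
sparse unit vectors, proved in \cite{DLR18} by a block decomposition;
\item[(c)] a bound on sums of squared order statistics \cite[Theorem~3]{AK22};
\item[(d)] the moment bound \cite[Lemma~2.8]{LM17}, deduced from Lata{\l}a's
theorem \cite{Lat97}.
\end{enumerate}

\subsection*{Our Contribution}
We prove the theorem without invoking (a)--(d), keeping only the bounded differences
inequality. Symmetrization and contraction are replaced together by
Lemma~\ref{lem:swap}, whose proof is one displayed line. Steps (b) and (c) are
replaced by one application of H\"older's inequality, and (d) by a bound on one
coefficient of a polynomial. The resulting Theorem~\ref{thm:main} is slightly
stronger than the original.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the
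results. The probabilistic argument is contained in
Sections~\ref{sec:swap}--\ref{sec:mainproof}.

\subsection{Related Works}
The plan of passing to a bounded process and comparing its mean with a Rademacher sum
is that of the small-ball method of Koltchinskii and Mendelson \cite{KM15,Men15}.
Dirksen, Lecu\'e and Rauhut \cite{DLR18} applied it to null space properties, and
\cite{AK22} follows their route. Lecu\'e and Mendelson \cite{LM17} treat the case of a
basis through VC theory and Maurey's empirical method. That argument needs $\log n$
moments and the exponent $4\alpha-1$, and its failure probability has a polynomial
term, so it does not give the theorem considered here. We know of no simpler proof of
the full statement than the one in \cite{AK22}. See \cite{CKW24} for a survey.

Our individual steps also have antecedents. Exchanging one summand at a time by a
two-point estimate is how Meir and Zhang \cite{MZ03} prove the contraction principle;
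see also \cite{Mau16}. Minima in which past losses are kept and future ones are
replaced by random signs occur in online learning, in the random playout of Rakhlin,
Shamir and Sridharan \cite{RSS12}. What we add is the choice of one of the two points
as the minimizer of the remaining summands, which makes the ghost sample unnecessary.
Controlling the $s$ largest coordinates by the $\ell_p$-norm with
$p\approx\log(\e n/s)$ appears in Mendelson's \cite[proof of Lemma~2.1]{Men17}; we use
this idea in dual form. Finally, Lemma~\ref{lem:moment} also follows from \cite{Lat97},
where products of moment polynomials play a similar role. We prove the case we need
directly.

\section{Preliminaries and Background}\label{sec:prelim}

Throughout, $1\le s\le n$ are integers and
\[
L:=\log(\e n/s)\ge1 .
\]
We write $\|\cdot\|_p$ for $\ell_p$-norms, $\|Y\|_{L^p}=(\E|Y|^p)^{1/p}$ for a random
variable $Y$, and $\|D\|$ for the operator norm. The restriction of $v$ to an index
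set $T$ is $v_T$, and $\sigma_s(x)_1$ is the $\ell_1$-distance from $x$ to the
$s$-sparse vectors. The symbols $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ denote
uniform random signs, independent of each other and of everything else. We use the
following definition from \cite{AK22}.

\begin{definition}
For $0<\gamma<1$, let $S_\gamma$ be the set of Euclidean unit vectors $v\in\R^n$ such
that $\sqrt s\,\|v_T\|_2\ge\gamma\|v_{T^c}\|_1$ for some $T$ with $|T|=s$. A matrix
$A$ has the \emph{robust null space property (robust NSP)} of order $s$ with constants
$\gamma$ and $\tau>0$ if $\|Av\|_2\ge1/\tau$ for all $v\in S_\gamma$.
\end{definition}

The set $S_\gamma$ is compact. Since $\|v_T\|_1\le\sqrt s$ and
$\|v_{T^c}\|_1\le\sqrt s/\gamma$, we have
\begin{equation}\label{eq:l1}
\|v\|_2=1\quad\text{and}\quad\|v\|_1\le 2\sqrt s/\gamma\qquad(v\in S_\gamma).
\end{equation}
The passage from the robust NSP to recovery is deterministic and standard
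\cite[Chapter~4]{FR13}. For completeness, Section~\ref{sec:standard} proves it in the
following form.

\begin{proposition}\label{prop:recovery}
Let $A$ have the robust NSP of order $s$ with constants $\gamma,\tau$, and let
$\|Ax_0-y\|_2\le\eta$. Every minimizer $\hat x$ of $\|x\|_1$ subject to
$\|Ax-y\|_2\le\eta$ satisfies
\[
\|\hat x-x_0\|_2\le\frac{2(1+\gamma)^2}{1-\gamma}\,\frac{\sigma_s(x_0)_1}{\sqrt s}
+2\tau\eta .
\]
\end{proposition}

We quote the bounded differences inequality.

\begin{proposition}[\cite{McD89}]\label{prop:mcd}
Let $Z$ be a measurable function of $m$ independent random vectors that changes by at
most $a$ when any one of them is changed. Then
$\PP(Z\le\E Z-t)\le\exp(-2t^2/(ma^2))$ for all $t>0$.
\end{proposition}

\section{Deterministic Dictionaries}\label{sec:results}

\subsection{Main Results}

\begin{assumption}\label{ass:main}
The rows of $\Phi\in\R^{m\times d}$ are
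$\varphi_1/\sqrt m,\dots,\varphi_m/\sqrt m$, where the $\varphi_i$ are independent
copies of a random vector $\varphi$. There are $K,c,\lambda>0$, $\alpha\ge\frac12$ and
$0<\kappa\le1$ such that every unit vector $z\in\R^d$ satisfies
\begin{enumerate}
\item $\PP(|\ip{\varphi}{z}|\ge K)\ge c$;
\item $\|\ip{\varphi}{z}\|_{L^r}\le\lambda r^\alpha$ for all even integers $r$ with
$2\le r\le\max\{2,\kappa L\}$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption~1]{AK22} without the condition $\E\varphi=0$. The range of
moments is written there as $2\le r\lesssim L$, with the second moment always in use.
Our $\kappa$ is the implied constant, and it may be arbitrarily small.

\begin{theorem}\label{thm:main}
Let $D\in\R^{d\times n}$ have the robust NSP of order $s$ with constants
$\gamma,\tau$, and let its columns have Euclidean norm at most $\rho$. Let $\Phi$
satisfy Assumption~\ref{ass:main}. Put
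\[
\beta:=\max\{\alpha,1\},\qquad
M:=8\cdot4^{\beta}\,\e^{2+2/\kappa}\,\frac{\lambda\rho\tau}{\gamma cK},
\]
and suppose that
\begin{equation}\label{eq:m}
m\ge\max\big\{M^2sL,\ M\sqrt s\,L^{\beta}\big\}.
\end{equation}
Then, with probability at least $1-\e^{-c^2m/8}$, the matrix $\Phi D$ has the robust
NSP of order $s$ with constants $\gamma$ and $4\tau/(cK)$. On this event, for all
$x_0\in\R^n$, $z_0=Dx_0$ and $y=\Phi z_0+e$ with $\|e\|_2\le\eta$, every output of
\eqref{eq:synthesis} satisfies
\[
\|\hat x-x_0\|_2\le\frac{2(1+\gamma)^2}{1-\gamma}\,\frac{\sigma_s(x_0)_1}{\sqrt s}
+\frac{8\tau}{cK}\,\eta,
\qquad
\|\hat z-z_0\|_2\le\|D\|\,\|\hat x-x_0\|_2 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1]{AK22}. Indeed,
$M\sqrt s\,L^\beta$ is the geometric mean of $M^2sL$ and $L^{2\beta-1}$, so
\eqref{eq:m} holds whenever
\[
m\ge\max\big\{M^2sL,\ L^{\max(2\alpha-1,1)}\big\}.
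\]
This is the condition of \cite{AK22}, with the same order of dependence on
$\gamma,\tau,\rho,c,K$ as in the proof given there. For $\alpha>1$ and bounded $s$,
condition \eqref{eq:m} asks for order $\log^\alpha n$ measurements instead of
$\log^{2\alpha-1}n$.
\end{remark}

The version for independent entries, \cite[Theorem~2]{AK22}, is a special case.

\begin{corollary}\label{cor:entries}
Let the entries $\xi_j$ of $\varphi$ be independent, centered and of variance one,
with $\|\xi_j\|_{L^r}\le\lambda_0r^\alpha$ for $2\le r\le\max\{4,\kappa L\}$. Then
Theorem~\ref{thm:main} applies with $\lambda=5\lambda_0$, $K=\frac12$ and
$c=\frac9{16}(4^\alpha\lambda)^{-4}$.
\end{corollary}

\subsection{Main Technical Result: Exchanging One Measurement}
The following lemma compares the effect of one measurement on a minimum with the
effect of a random linear term.

\begin{lemma}\label{lem:swap}
Let $S\subset\R^n$ be non-empty and compact, let $g:S\to\R$ be continuous, and let
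$f:\R\to\R$ be $1$-Lipschitz. Let $X$ be an integrable random vector with
$\E f(\ip Xv)\ge b$ for all $v\in S$. Then
\[
\E\min_{v\in S}\big[g(v)+f(\ip Xv)\big]\ \ge\
b+\E\min_{v\in S}\big[g(v)+2\varepsilon\ip Xv\big].
\]
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:swap}}\label{sec:swap}
Let $u$ minimize $g$ on $S$. Fix a value of $X$ and a point $v\in S$. Test the minimum
below at $u$ for one value of $\varepsilon$ and at $v$ for the other. The better of
the two possible assignments gives
\[
\E_\varepsilon\min_{w\in S}\big[g(w)+2\varepsilon\ip Xw\big]
\le\frac{g(u)+g(v)}2-|\ip X{u-v}|
\le g(v)+f(\ip Xv)-f(\ip Xu),
\]
where the second step uses $g(u)\le g(v)$ and the Lipschitz property. Now minimize
over $v$ and average over $X$. Since $u$ does not depend on $X$, we have
$\E f(\ip Xu)\ge b$, and the lemma follows. \qed

\subsection{A Moment Bound}

\begin{lemma}\label{lem:moment}
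Let $p\ge2$ be even, $\beta\ge1$ and $\mu>0$. Let $Y_1,\dots,Y_m$ be independent
copies of a symmetric random variable $Y$ with $\|Y\|_{L^r}\le\mu r^\beta$ for
$r=2,4,\dots,p$. Then
\[
\|Y_1+\dots+Y_m\|_{L^p}\le2^\beta\e^2\mu B,\qquad
\text{where } B:=\max\{\sqrt{mp},\,p^\beta\}.
\]
\end{lemma}

\begin{proof}
Rescale so that $2^\beta\e\mu=1$, and let $P(t):=\sum_{r=0}^pt^r\,\E Y^r/r!$. The odd
coefficients vanish. For even $r$ with $2\le r\le p$, the bounds $r!\ge(r/\e)^r$ and
$r^r=r^2r^{r-2}\le2^rp^{r-2}$ give
\[
\frac{\E Y^r}{r!}\le2^{-\beta r}(r^r)^{\beta-1}\le2^{-r}p^{(\beta-1)(r-2)} .
\]
Take $t=p/B$. Then $tp^{\beta-1}\le1$, so $P(t)\le1+t^2$; also $mt^2\le p$. The
polynomial $P^m$ has non-negative coefficients, and by the multinomial theorem its
coefficient of degree $p$ is $\E(Y_1+\dots+Y_m)^p/p!$. Hence
\[
\E(Y_1+\dots+Y_m)^p\le p!\,t^{-p}P(t)^m\le B^p\e^{mt^2}\le(\e B)^p. \qedhere
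\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
Put $X_i:=D^T\varphi_i$, $a:=K/\tau$ and $f(t):=\min\{|t|,a\}$. For $v\in S_\gamma$ we
have $\ip{X_i}v=\ip{\varphi_i}{Dv}$ and $\|Dv\|_2\ge1/\tau$, so
$\E f(\ip{X_i}v)\ge ca$ by Assumption~\ref{ass:main}(1). For $0\le k\le m$ define
\[
Z_k:=\min_{v\in S_\gamma}\Big[\sum_{i\le k}f(\ip{X_i}v)
+2\sum_{i>k}\varepsilon_i\ip{X_i}v\Big].
\]
The brackets in $Z_k$ and $Z_{k-1}$ differ only in the $k$-th summand. Condition on
the pairs $(X_i,\varepsilon_i)$ with $i\ne k$, and apply Lemma~\ref{lem:swap} with $g$
the sum of the other summands. This gives $\E Z_k\ge ca+\E Z_{k-1}$, and therefore
\begin{equation}\label{eq:mean}
\E Z_m\ge cam-2\,\E\max_{v\in S_\gamma}|\ip Wv|,\qquad
W:=\sum_{i=1}^m\varepsilon_iX_i .
\end{equation}

Let $p$ be the largest even integer not exceeding $\max\{2,\kappa L\}$. Then
$\kappa L/2\le p\le2L$, and in particular $(n/s)^{1/p}\le\e^{2/\kappa}$. For
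$v\in S_\gamma$, write $|v_j|=|v_j|^{1-2/p}|v_j|^{2/p}$. H\"older's inequality and
\eqref{eq:l1} yield
\[
|\ip Wv|\le\|v\|_1^{1-2/p}\,\|v\|_2^{2/p}\,\|W\|_p
\le\frac2\gamma\,s^{1/2-1/p}\,\|W\|_p .
\]
If $d_j$ is the $j$-th column of $D$, then
$W_j=\sum_i\varepsilon_i\ip{\varphi_i}{d_j}$. By Assumption~\ref{ass:main}(2),
Lemma~\ref{lem:moment} applies to this sum with $\mu=\lambda\rho$, and \eqref{eq:m}
gives
\[
B\le2^\beta\max\{\sqrt{mL},\,L^\beta\}\le\frac{2^\beta m}{M\sqrt s}.
\]
Since $\E\|W\|_p\le n^{1/p}\max_j\|W_j\|_{L^p}$, the definition of $M$ shows that
\[
\E\max_{v\in S_\gamma}|\ip Wv|
\le\frac2\gamma\Big(\frac ns\Big)^{1/p}4^\beta\e^2\lambda\rho\,\frac mM
\le\frac{cam}4 .
\]

By \eqref{eq:mean}, $\E Z_m\ge cam/2$. As $0\le f\le a$, changing one $X_i$ changes
$Z_m$ by at most $a$. Proposition~\ref{prop:mcd} with $t=cam/4$ gives $Z_m\ge cam/4$
with probability at least $1-\e^{-c^2m/8}$. On this event, every $v\in S_\gamma$
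satisfies
\[
\|\Phi Dv\|_2=\Big(\frac1m\sum_{i=1}^m\ip{X_i}v^2\Big)^{1/2}
\ge\frac1m\sum_{i=1}^m|\ip{X_i}v|\ge\frac{Z_m}m\ge\frac{cK}{4\tau}.
\]
This is the robust NSP. The error bounds follow from
Proposition~\ref{prop:recovery} with $A=\Phi D$. \qed

\subsection{Proofs of Proposition~\ref{prop:recovery} and
Corollary~\ref{cor:entries}}\label{sec:standard}
Both arguments are standard.

\begin{proof}[Proof of Proposition~\ref{prop:recovery}]
Assume that $h:=\hat x-x_0\ne0$. If $h/\|h\|_2\in S_\gamma$, then
$\|h\|_2\le\tau\|Ah\|_2\le2\tau\eta$. Otherwise,
\[
\|h_T\|_1\le\sqrt s\,\|h_T\|_2\le\gamma\|h_{T^c}\|_1\qquad\text{whenever }|T|=s .
\]
If $T$ indexes the $s$ largest entries of $h$ in modulus, then
$\|h_{T^c}\|_2^2\le\|h_{T^c}\|_\infty\|h\|_1\le\|h\|_1^2/s$, so
$\|h\|_2\le(1+\gamma)\|h\|_1/\sqrt s$. If $T$ indexes those of $x_0$, then
$\|\hat x\|_1\le\|x_0\|_1$ gives $\|h_{T^c}\|_1\le\|h_T\|_1+2\sigma_s(x_0)_1$, so
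$\|h\|_1\le\frac{2(1+\gamma)}{1-\gamma}\sigma_s(x_0)_1$. Combine the two bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entries}]
We compare moments with those of a standard Gaussian variable $G$, as in \cite{AK22}.
Fix a unit vector $z$ and an even $r$ with $2\le r\le\max\{4,\kappa L\}$. Let
$\zeta=\varphi-\varphi'$, where $\varphi'$ is an independent copy of $\varphi$. For
even $k\le r$ we have $\E G^k\ge(k/2)!\ge(k/(2\e))^{k/2}$, hence
\[
\|\zeta_j\|_{L^k}\le2\lambda_0r^{\alpha-1/2}\sqrt k
\le\lambda r^{\alpha-1/2}\|G\|_{L^k}.
\]
The $\zeta_j$ are independent and symmetric, so only even powers contribute to the
expansion of $\E\ip\zeta z^r$. Jensen's inequality and a termwise comparison give
\[
\|\ip\varphi z\|_{L^r}\le\|\ip\zeta z\|_{L^r}
\le\lambda r^{\alpha-1/2}\|G\|_{L^r}\le\lambda r^\alpha ,
\]
which is Assumption~\ref{ass:main}(2). Since $\E\ip\varphi z^2=1$, the case $r=4$ and
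the Paley--Zygmund inequality give
$\PP(\ip\varphi z^2\ge\frac14)\ge\frac9{16}(4^\alpha\lambda)^{-4}$, which is
Assumption~\ref{ass:main}(1).
\end{proof}

\section{Outlook}

The proof of Theorem~\ref{thm:main} uses only two properties of the vectors $X_i$: a
small-ball bound on $S_\gamma$, and moment bounds for their $n$ coordinates. These are
the hypotheses on the unnormalized rows $\psi_i$ of the random dictionary in
\cite[Theorem~4]{AK22}. The same proof, with $X_i=\psi_i$, $m=d$ and $\rho=\tau=1$,
therefore gives that result as well. We have not revisited Theorems~5 and~6 of
\cite{AK22}, in which $\Phi$ and $D$ are both random.

Independence of the rows is what allows us to exchange them one at a time. It would be
useful to have a version of Lemma~\ref{lem:swap} for dependent rows, such as those of
partial random circulant matrices.

\end{document}
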